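\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Idiff}{\I_{\mathrm{diff}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sol}{Sol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

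\begin{document}

\title[Generic Regularity of Algebraic Differential Equations]{An Elementary
  Proof of the Generic Regularity of Algebraic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lange-Hegermann, Robertz, Seiler and Sei\ss{} extended the geometric
  theory of singularities to systems of partial differential equations and
  proved that regular points are generic.  Their proof combines Riquier's
  existence theorem with the theory of involutive symbols and of Vessiot
  connections.  We give a short proof that assumes none of these.  It
  foliates the equation by a family of power series solutions, and its main
  tools are Dickson's lemma, one majorant estimate and the inverse function
  theorem.  It applies to every radical differential ideal in every order,
  so the original hypotheses on the system, the ranking and the order can be
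  dropped.  We also give short arguments for the two accompanying results on
  regularity decompositions and regular differential equations.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial system of differential equations determines a variety in a jet
bundle.  Near some of its points the variety is swept out by prolonged
solutions, like a phase space by the trajectories of a non-vanishing vector
field.  Elsewhere solutions may cross or end.  For implicit ordinary
differential equations, the study of such singular points is classical (see
e.\,g.\ \cite{arnold}).

Lange-Hegermann, Robertz, Seiler and Sei\ss{} \cite{lrss} introduced regular
and singular points for arbitrary systems.  The first of their three main
results, on which the meaning of this distinction depends, says that the
regular points contain a Zariski open and dense subset
\cite[Thm.~4.7]{lrss}.  The difficulty lies in equations which are not of
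finite type.  Their Vessiot spaces have dimension greater than the number $n$
of independent variables, and one must select $n$-dimensional transversal
subspaces which together form an involutive distribution.

The proof in \cite{lrss} starts from a simple differential system in the
sense of Thomas and obtains holomorphic solutions from Riquier's theorem
\cite{riquier}.  It then passes to a Janet basis of the principal symbol
module, bounds the Castelnuovo--Mumford regularity of this module through a
free resolution, and deduces that the symbol is involutive \cite{seiler}.
Finally, it applies the theorem of Fesser and Seiler \cite{fs} on the
existence of flat Vessiot connections.  We know of no other proof in the
literature.

Our approach constructs the leaves first and the distribution afterwards.
Through each point of one fibre over the base we lay a solution, which
depends holomorphically on the point.  By the inverse function theorem, the
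prolongations of these solutions are the leaves of a foliation, and its
tangent distribution is automatically involutive.  Thus everything after the
existence of solutions in the original proof becomes unnecessary.  The
existence statement that we need (Proposition~\ref{prop:family}) is proved in
full by a single induction.  Apart from elementary commutative algebra and
complex analysis, we use only Dickson's lemma and generic smoothness.  The
result, Theorem~\ref{thm:main}, holds for arbitrary differential systems and
involves no hypothesis on a ranking or on the order.

The ingredients have a long history.  The link between families of solutions
and involutive subdistributions underlies the work of Vessiot \cite{vessiot}.
Lemma~\ref{lem:structure} is a small part of the theory of characteristic
sets \cite{ritt,kolchin}.  Proposition~\ref{prop:family} is a version with
parameters of Riquier's theorem for polynomial initial data, and the weights
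in its proof are his \emph{cotes} (see \cite[Ch.~VIII]{ritt} and
\cite{lemaire} for later accounts).  Majorants which dominate their own
square up to a constant were used by Lax \cite{lax} and Wagschal
\cite{wagschal}.  Generic existence of solutions also follows from
Malgrange's generic involutivity theorem \cite{malgrange} and the
Cartan--K\"ahler theorem.  Closest in spirit is the work of Pavlov, Pogudin
and Razmyslov \cite{ppr}, who use Taylor homomorphisms and the
Cauchy--Kovalevskaya theorem to obtain a Zariski dense set of jets of
holomorphic solutions.  Here we need a Zariski open set and holomorphic
dependence on the jet.  Our contribution is the short route through these
ideas to the genericity theorem.

The article is organised in the following way.  Section~\ref{sec:alg} contains
the algebraic preparation and Section~\ref{sec:sol} the convergence estimate.
The main theorem is proved in Section~\ref{sec:reg}.  Section~\ref{sec:dec},
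which is not needed for it, treats the other two main results of \cite{lrss}.
We conclude in Section~\ref{sec:concl}.

\section{Differential Ideals and Jet Varieties}\label{sec:alg}

Let $\D$ be the polynomial ring over $\CC$ in the independent variables
$x=(x^1,\dots,x^n)$ and the \emph{derivatives} $u^\alpha_\mu$, where
$1\le\alpha\le m$ and $\mu\in\NN_0^n$.  The order of $u^\alpha_\mu$ is
$|\mu|$.  The commuting derivations $\delta_i$ of $\D$ extend
$\partial/\partial x^i$ by $\delta_iu^\alpha_\mu=u^\alpha_{\mu+1_i}$.  The
subring $\D_\ell$ generated by $x$ and the derivatives of order at most $\ell$
is the coordinate ring of the jet bundle $J_\ell\pi$, and
$\pi^\ell:J_\ell\pi\to\CC^n$ is the projection to $x$.  For a radical
differential ideal $\I\subseteq\D$ we denote by
$\Z_\ell(\I)\subseteq J_\ell\pi$ the zero set of $\I\cap\D_\ell$.

As in \cite[Sect.~2]{lrss}, a differential system
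$S=\{p_1=0,\dots,p_s=0,\ q_1\ne0,\dots,q_t\ne0\}$ determines the radical
differential ideal
\[
  \Idiff(S)=\sqrt{\langle p_1,\dots,p_s\rangle_\Delta:(q_1\cdots q_t)^\infty}\,,
\]
where $\langle\cdot\rangle_\Delta$ denotes the generated differential ideal.
The set $\J_\ell(S)$ is obtained from $\Z_\ell(\Idiff(S))$ by removing the
zeros of those $q_j$ which lie in $\D_\ell$.  It is Zariski open in this
variety, so \emph{its Zariski closure $\overline{\J_\ell(S)}$ is a union of
irreducible components of $\Z_\ell(\Idiff(S))$}.  The following standard fact
lets us work with prime ideals.

\begin{lemma}\label{lem:prime}
  Every irreducible component of $\Z_\ell(\I)$ has the form $\Z_\ell(\P)$ for
  a prime differential ideal $\P$.
\end{lemma}

\begin{proof}
  Let $\mathfrak p\subset\D_\ell$ be the ideal of the component.  As $\I$
  does not meet the multiplicative set $\D_\ell\setminus\mathfrak p$, some
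  minimal prime $\P$ over $\I$ does not meet it either.  Since $\mathfrak p$
  is minimal over $\I\cap\D_\ell$, we get $\P\cap\D_\ell=\mathfrak p$.  Let
  $a\in\P$.  As $\I$ is radical and $\P$ is minimal, $ab\in\I$ for some
  $b\notin\P$.  Then $b^2\delta_ia=b\,\delta_i(ab)-ab\,\delta_ib\in\I$, and
  hence $\delta_ia\in\P$.
\end{proof}

Now fix a prime differential ideal $\P$.  Put $A=\D/\P$ and let
$A_\ell\subseteq A$ be the image of $\D_\ell$, which is the coordinate ring
of $\Z_\ell(\P)$.  We have $\CC[x]\subseteq A_\ell$, because every non-zero
polynomial in $x$ has a derivative which is a non-zero constant.

We choose an \emph{orderly ranking}: a total order on the derivatives which
refines the comparison of orders and is preserved by each $\delta_i$.  A
derivative $v$ is \emph{principal} if its class in $A$ is algebraic over the
classes of $x$ and of the derivatives $w<v$.  Otherwise it is
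\emph{parametric}.

Suppose that $v$ is principal.  Then $\P$ contains a polynomial $p$ in $x$,
$v$ and the $w<v$ whose leading coefficient in $v$ is not in $\P$.  If we
take $p$ of least degree in $v$, then its \emph{separant}
$\partial p/\partial v$ is not in $\P$.  For $\nu\ne0$ the chain rule gives
\begin{equation}\label{eq:sep}
  \delta^\nu p=\frac{\partial p}{\partial v}\,\delta^\nu v+
  (\text{a polynomial in $x$ and derivatives below $\delta^\nu v$})\,.
\end{equation}
So all derivatives of $v$ are principal.  By Dickson's lemma, every subset of
$\NN_0^n$ has finitely many minimal elements for the componentwise order.
Hence the principal derivatives are exactly the iterated derivatives of
finitely many \emph{minimal} ones.

\begin{lemma}\label{lem:structure}
  Let $k\ge1$ exceed the orders of all minimal principal derivatives.  There
  is an $h\in\D_{k-1}\setminus\P$ with the following properties.
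  \begin{enumerate}
  \item[(i)] For each principal derivative $v$ of order at least $k$, we have
    $hv-g_v\in\P$ for some polynomial $g_v$ in $x$ and the derivatives
    $w<v$.
  \item[(ii)] $A[1/h]$ is the polynomial ring over $A_k[1/h]$ in the
    parametric derivatives of order greater than $k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $h$ be the product of the separants belonging to the minimal principal
  derivatives.  Then (i) follows from \eqref{eq:sep}.  By (i) and induction
  along the ranking, the derivatives named in (ii) generate $A[1/h]$ over
  $A_k[1/h]$.  By definition, each of them is transcendental over $A_k$ and
  the preceding ones.
\end{proof}

\section{Holomorphic Families of Solutions}\label{sec:sol}

In this section and the next, we rank the $u^\alpha_\mu$ by comparing
$(|\mu|,\mu_n,\dots,\mu_1,\alpha)$ lexicographically.  We take $k$ and $h$ as
in Lemma~\ref{lem:structure} and put
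\[
  \Y=\{\rho\in\Z_k(\P)\mid h(\rho)\ne0\}\,.
\]
By part (ii) of the lemma, evaluation at a point $\rho\in\Y$ extends uniquely
to a homomorphism $\eps_\rho:\D\to\CC$ which vanishes on $\P$ and on all
parametric derivatives of order greater than $k$.  For fixed $a\in\D$, the
value $\eps_\rho(a)$ is a regular function of $\rho\in\Y$.  By the Leibniz
rule,
\[
  \tau_\rho:\D\to\CC[[z^1,\dots,z^n]]\,,\qquad
  \tau_\rho(a)=\sum_\nu\eps_\rho(\delta^\nu a)\,\frac{z^\nu}{\nu!}
\]
is a ring homomorphism.  It turns $\delta_i$ into $\partial/\partial z^i$,
maps $x$ to $x(\rho)+z$ and vanishes on $\P$.  With $z=x-x(\rho)$, the series
$\sigma_\rho=(\tau_\rho(u^1),\dots,\tau_\rho(u^m))$ therefore form a formal
solution of $\P$ whose $k$-jet at $x(\rho)$ is $\rho$.

\begin{proposition}\label{prop:family}
  Every point of $\Y$ has a metric neighbourhood $W\subseteq\Y$ such that
  $\sigma_\rho$ converges uniformly for $\rho\in W$ and $z$ in a fixed
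  neighbourhood of $0$.
\end{proposition}

\begin{proof}
  \emph{The equations.}  For each derivative $v$ of order at most $k$, write
  \[
    \tau_\rho(v)=t_v+f_v\,,\qquad
    f_v=\sum_{\ord\delta^\nu v>k}\eps_\rho(\delta^\nu v)\,\frac{z^\nu}{\nu!}\,.
  \]
  Then $f_v(0)=0$, and $t_v$ is a polynomial in $z$ and the coordinates of
  $\rho$.  If $v$ is principal of order $k$, then $t_v=v(\rho)$, and applying
  $\tau_\rho$ to Lemma~\ref{lem:structure}(i) gives
  \begin{equation}\label{eq:F}
    f_v=F_v\bigl(z,(f_w)_{w<v}\bigr)\,,\quad
    F_v(z,y)=\frac{g_v}{h}\bigl(x(\rho)+z,(t_w+y_w)_{w<v}\bigr)-v(\rho)\,.
  \end{equation}
  The finitely many functions $F_v$ vanish at the origin.  For $\rho$ in a
  small neighbourhood $W$ of the given point, they are holomorphic and
  uniformly bounded on a fixed polydisc.  By Cauchy's estimates, there is an
  $M\ge1$ such that, for all $\rho\in W$ and $j\ge1$, the absolute values of
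  the Taylor coefficients of degree $j$ of each $F_v$ sum to at most $M^j$.

  \emph{The weights.}  Choose an integer $L>\max(k,m)$ and put
  \[
    e(u^\alpha_\mu)=\alpha+\sum_{i=1}^n\mu_iL^i+(|\mu|-k-1)L^{n+1}\,,\qquad
    e_i=L^i+L^{n+1}\,,
  \]
  so that $e(\delta_iv)=e(v)+e_i$.  For $|\mu|\le k$, the numbers
  $\alpha,\mu_1,\dots,\mu_n$ are digits in base $L$.  Hence $e$ is negative
  and strictly increasing on the derivatives of order at most $k$, and it
  exceeds $-L^{n+1}$ in order $k$.  Thus for $v$ of order $k$ and $w<v$,
  \begin{equation}\label{eq:weights}
    e(w)\le e(v)-1\,,\qquad -e_i\le e(v)-1\,,\qquad e(v)<0\,.
  \end{equation}
  We set $\lambda=4M$ and $\theta_i=\lambda^{e_i}$.

  \emph{The majorant.}  Write $f\ll g$ if $|\partial^\kappa f(0)|\le
  \partial^\kappa g(0)$ for all $\kappa$, and $f\ll_\nu g$ if this holds for
  all $\kappa\le\nu$ componentwise.  Both relations are compatible with sums
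  and products.  Let
  \[
    B(t)=1-\sqrt{1-2t}=\sum_{r\ge1}b_r\frac{t^r}{r!}\,,\qquad
    \beta(z)=B(\theta_1z^1+\dots+\theta_nz^n)\,.
  \]
  The sequence $(b_r)=(1,1,3,15,\dots)$ is non-decreasing, as
  $b_{r+1}=(2r-1)b_r$, and
  $\partial^\kappa\beta(0)=\theta^\kappa b_{|\kappa|}$ for $\kappa\neq0$.
  From $B^2=2B-2t$ we get $\beta^2\ll2\beta$, and hence
  $\beta^j\ll2^j\beta$ for all $j\ge1$.

  \emph{The induction.}  We claim that for all $\rho\in W$ and all
  derivatives $\omega$ of order $k+r$ with $r\ge1$,
  \begin{equation}\label{eq:bound}
    |\eps_\rho(\omega)|\le\lambda^{e(\omega)}b_r\,.
  \end{equation}
  We use induction along the ranking.  If $\omega$ is parametric, the left
  side is zero.  Otherwise, by the choice of $k$, we have
  $\omega=\delta^\nu v$ with $v$ principal of order $k$ and $|\nu|=r$.  Put
  $\eta=\lambda^{e(v)-1}$.  For $w<v$ and $\kappa\le\nu$, the derivative
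  $\delta^\kappa w$ lies below $\omega$ and has order at most $k+|\kappa|$.
  Since $(b_r)$ is non-decreasing, the induction hypothesis gives
  $f_w\ll_\nu\lambda^{e(w)}\beta$.  Also $z^i\ll\lambda^{-e_i}\beta$.  By
  \eqref{eq:weights}, every argument of $F_v$ in \eqref{eq:F} is therefore
  $\ll_\nu\eta\beta$, and $2M\eta=\lambda^{e(v)}/2\le1/2$.  Consequently
  \[
    f_v\ll_\nu\sum_{j\ge1}M^j(\eta\beta)^j\ll\sum_{j\ge1}(2M\eta)^j\beta
    \ll4M\eta\,\beta=\lambda^{e(v)}\beta\,.
  \]
  Applying $\partial^\nu$ at $0$ yields
  $|\eps_\rho(\omega)|\le\lambda^{e(v)}\theta^\nu b_r=\lambda^{e(\omega)}b_r$,
  which is \eqref{eq:bound}.

  As $e(u^\alpha)<0$, the bound \eqref{eq:bound} implies
  $f_{u^\alpha}\ll\beta$ for all $\rho\in W$.  The series $\beta$ converges
  near $0$ and does not depend on $\rho$.
\end{proof}

\section{Regular Points of General Differential Equations}\label{sec:reg}

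Let $\ell\ge1$.  The contact distribution $\C_\ell$ on $J_\ell\pi$ is spanned
by the fields
\[
  \partial_{x^i}+\sum_{\alpha,\,|\mu|<\ell}
  u^\alpha_{\mu+1_i}\partial_{u^\alpha_\mu}\quad(1\le i\le n)
  \qquad\text{and}\qquad
  \partial_{u^\alpha_\mu}\quad(|\mu|=\ell)\,.
\]
By the chain rule, it contains the tangent spaces of the graph of every
prolongation $j_\ell\sigma$.  Let $\J\subseteq J_\ell\pi$ be locally Zariski
closed.  Its \emph{Vessiot space} at $\rho$ is
$\V_\rho=T_\rho\J\cap\C_\ell|_\rho$.  The \emph{symbol space} $\N_\rho$
consists of the vectors in $\V_\rho$ which are vertical over $J_{\ell-1}\pi$.
The form of the contact fields shows that
\begin{equation}\label{eq:symbol}
  \N_\rho=\ker\bigl(T\pi^\ell:\V_\rho\to\CC^n\bigr)\,.
\end{equation}

\begin{definition}[{\cite[Defs.~2.1, 2.6, 4.1]{lrss}}]
  The set $\J$ is an \emph{algebraic differential equation} if $\pi^\ell(\J)$
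  is metrically dense in $\CC^n$.  It is \emph{locally integrable} if a
  prolonged solution passes through each point of some Zariski open and dense
  subset.  A smooth point of such an equation is \emph{regular} if, on a
  metric neighbourhood of it in $\J$, the spaces $\V_\rho$ have constant
  dimension and $\V=\N\oplus\H$ for a smooth involutive distribution $\H$ of
  dimension $n$ which is transversal to the fibres of $\pi^\ell$.
\end{definition}

We use generic smoothness in the following form.  A dominant morphism of
irreducible complex varieties is a submersion between the smooth loci on some
Zariski open and dense subset of its source, and the image of this subset
contains a Zariski open and dense subset of the target
\cite[Lemma~III.10.5, Ex.~II.3.19]{hartshorne}.

\begin{theorem}\label{thm:main}
  Let $\I\subset\D$ be a radical differential ideal, $\ell\ge1$, and $\J$ a
  non-empty union of irreducible components of $\Z_\ell(\I)$.  Then $\J$ is a
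  locally integrable algebraic differential equation, and its regular points
  contain a Zariski open and dense subset.  In particular, this holds for
  $\J=\overline{\J_\ell(S)}$, where $S$ is any differential system with
  $\J_\ell(S)\ne\emptyset$.
\end{theorem}

The last assertion is \cite[Thm.~4.7]{lrss} when $S$ is simple for a Riquier
ranking and has no equation of order greater than $\ell$.

\begin{proof}
  The points lying on just one component form a Zariski open and dense
  subset, and regularity is a local property.  By Lemma~\ref{lem:prime}, we
  may thus assume that $\J=\Z_\ell(\P)$ with $\P$ prime.  Define $\Y$ as in
  Section~\ref{sec:sol} with $k\ge\ell$.

  The projections $\Y\to\J\to\CC^n$ are dominant, since
  $\CC[x]\subseteq A_\ell\subseteq A_k[1/h]$.  In particular, $\J$ is an
  algebraic differential equation.  By generic smoothness, there is a Zariski
  open and dense set $\R\subseteq\J$ of smooth points on which $\pi^\ell$ is
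  a submersion and near each point of which $\Y\to\J$ has a holomorphic
  section.  As $\V_\rho$ is the kernel of a matrix depending polynomially on
  $\rho$, we may shrink $\R$ so that $\dim\V_\rho$ is constant on it.

  Let $\rho_0\in\R$ lie over $x_0\in\CC^n$, and let $s$ be such a section near
  $\rho_0$.  Let $\F$ be a small neighbourhood of $\rho_0$ in the fibre of
  $\R$ over $x_0$.  It is a manifold of dimension $\dim\J-n$.  By
  Proposition~\ref{prop:family},
  \[
    \Phi(x,c)=j_\ell\sigma_{s(c)}(x)
  \]
  defines a holomorphic map from a neighbourhood of $(x_0,\rho_0)$ in
  $\CC^n\times\F$ to $\J$.  It satisfies
  \[
    \pi^\ell\bigl(\Phi(x,c)\bigr)=x\qquad\text{and}\qquad\Phi(x_0,c)=c\,.
  \]
  Hence a prolonged solution passes through $\rho_0$, and $\J$ is locally
  integrable.  The two identities also show that the differential of $\Phi$
  at $(x_0,\rho_0)$ is injective.  As the dimensions agree, $\Phi$ is
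  biholomorphic near this point.

  The commuting fields $\Phi_*\partial_{x^1},\dots,\Phi_*\partial_{x^n}$ span
  an involutive holomorphic distribution $\H$ near $\rho_0$, which
  $T\pi^\ell$ maps isomorphically onto $\CC^n$.  Its leaves are graphs of
  prolongations and lie in $\J$, so $\H\subseteq\V$.  Now \eqref{eq:symbol}
  gives $\V=\N\oplus\H$, and $\rho_0$ is regular.
\end{proof}

\begin{example}
  Consider $u_t=u^2$ for $u(x,t)$ with $x^1=x$, $x^2=t$ and $\ell=1$.  The
  parametric derivatives are $u,u_x,u_{xx},\dots$, and $(x,t,u,p)$ with
  $p=u_x$ are coordinates on $\J$.  Setting $u_{xx}=0$ at every point does
  not give an involutive complement, because the resulting fields
  $X=\partial_x+p\,\partial_u$ and
  $T=\partial_t+u^2\partial_u+2up\,\partial_p$ have the bracket
  $2p^2\partial_p$.  Our proof sets the higher parametric derivatives to zero
  only on one fibre.  Over $x=t=0$, this gives the solutions
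  $u=(a+bx)/\bigl(1-t(a+bx)\bigr)$, and $\H$ is spanned by the commuting
  fields $X+\frac{2tp^2}{1+tu}\,\partial_p$ and $T$.
\end{example}

\section{Regularity Decompositions and Regular Differential Equations}
\label{sec:dec}

The other two main results of \cite{lrss} concern the output of an algorithm.
A system of polynomial equations and inequations in ordered variables is
\emph{simple} \cite{bglr} if its members have distinct leaders (greatest
variables) and each member remains of the same degree in its leader, and is
square-free, when a solution of the lower members is substituted.  Thus a
solution in an initial segment of the variables always extends to the next
variable.  There are finitely many extensions if this variable is the leader
of an equation, and all but finitely many values occur otherwise.  The
separants of the equations vanish at no solution, so the solution set is a
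manifold.  A \emph{Thomas decomposition} of a set is a finite partition into
solution sets of simple systems.

For an irreducible variety $\J\subseteq J_\ell\pi$, Algorithm~5.3 of
\cite{lrss} computes a Thomas decomposition
$S_1^{\mathrm{ex}},\dots,S_r^{\mathrm{ex}}$ of
\[
  E=\{(\rho,V,V')\mid\rho\in\J,\ V\in\V_\rho,\ V'\in T_\rho\J\}\,,
\]
where $T_\rho\J$ is the Zariski tangent space.  In increasing order, the
variables are the coordinates of $\rho$, the $x$-components of $V$, the
components of $V$ of order $\ell$, and the components of $V'$.  As in
\cite{lrss}, the decomposition is assumed to contain no inequation whose
leader is a component of $V$ or $V'$.  The algorithm returns the subsystems
$S_i$ in the coordinates of $\rho$.  Its correctness \cite[Thm.~5.13]{lrss}
amounts to the following statement.

\begin{proposition}\label{prop:dec}
  The manifolds $\Sol(S_i)$ partition $\J$.  On each of them, the spaces
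  $T_\rho\J$, $\V_\rho$ and $\N_\rho$ of $\J$ have constant dimension.
\end{proposition}

\begin{proof}
  By the extension property, $\Sol(S_i)$ is the projection of
  $\Sol(S_i^{\mathrm{ex}})$.  For $\rho\in\J$, the fibres of the sets
  $\Sol(S_i^{\mathrm{ex}})$ over $\rho$ are Zariski closed by the assumption
  on inequations, and they partition the linear space $E_\rho$.  As $E_\rho$
  is connected, exactly one of them is non-empty, and it equals $E_\rho$.  So
  $\rho$ lies in exactly one $\Sol(S_i)$.  The projection of $E_\rho$ to an
  initial segment of its coordinates has dimension equal to the number of
  non-leaders of $S_i^{\mathrm{ex}}$ in the segment.  Hence
  $\dim\V_\rho-\dim\N_\rho$, $\dim\V_\rho$ and $\dim\V_\rho+\dim T_\rho\J$
  depend only on $i$.
\end{proof}

As $\J$ is irreducible, exactly one of these locally closed sets is Zariski
dense.  Theorem~6.3 of \cite{lrss} says that for sufficiently high $\ell$ it
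is a \emph{regular differential equation}, which means that it has the
properties in the next proposition.

\begin{proposition}\label{prop:regde}
  Let $\P$ be a prime differential ideal whose minimal principal derivatives
  for some orderly ranking have order at most $\ell$.  Let $G$ be a simple
  system in $\D_\ell$ for this ranking, with $x$ lowest, whose solution set
  $X\subseteq J_\ell\pi$ is Zariski dense in $\Z_\ell(\P)$.  Then
  $\Idiff(G)=\P$ and $\J_\ell(G)=X$.  For every $r\ge\ell$, the set $\J_r(G)$
  is a smooth algebraic differential equation whose Vessiot and symbol spaces
  form vector bundles.
\end{proposition}

\begin{proof}
  Let $q$ be the product of the inequations of $G$.  By density,
  $X=\Z_\ell(\P)\setminus\{q=0\}$, and Hilbert's Nullstellensatz gives
  $\P\cap\D_\ell\subseteq\Idiff(G)\subseteq\P$.  Comparing the dimensions of
  the projections of $X$ to initial segments shows that the leaders of the
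  equations are the principal derivatives of order at most $\ell$.  Their
  separants have no zero on $X$ and so are units in $A_\ell[1/q]$.  By
  \eqref{eq:sep}, the ring $(\D/\Idiff(G))[1/q]$ is therefore generated over
  $A_\ell[1/q]$ by the parametric derivatives of order greater than $\ell$.
  These are algebraically independent over $A_\ell[1/q]$ in the quotient
  $A[1/q]$, so the two rings coincide.  Hence $\Idiff(G)=\P$ and
  $\J_\ell(G)=X$.  In the same way, $\J_r(G)$ is the product of $X$ with the
  affine space of the parametric derivatives of orders $\ell+1,\dots,r$.

  Thus $x$ and the parametric derivatives of order at most $r$ are local
  coordinates everywhere on $\J_r(G)$, and each principal derivative is
  locally a function of $x$ and lower parametric ones.  So $\dim\N_\rho$ is
  the number of parametric derivatives of order $r$.  Evaluation at any
  $\rho\in\J_r(G)$ extends to a homomorphism $\eps:A\to\CC$.  The derivations
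  $\eps\circ\delta_i$ define vectors in $\V_\rho$ lying over the
  $\partial_{x^i}$, so $\dim\V_\rho=\dim\N_\rho+n$ by \eqref{eq:symbol}.  Both
  families are kernels of polynomial matrices of constant rank and hence
  vector bundles.  Finally, $\J_r(G)$ dominates $\CC^n$ since
  $\CC[x]\subseteq A$.
\end{proof}

\begin{remark}
  Suppose that $\P$ is a minimal prime of $\Idiff(S)$ for a differential
  system $S$ of order at most $\ell$ which is simple for the same ranking.
  Then the hypothesis on $\ell$ holds, because a characteristic set of $\P$
  has the same leaders as the equations of $S$.  This fact is derived in
  \cite{lrss} from \cite[Thm.~4.13]{hubert}, and we offer no simplification
  of it.  It plays no role in Theorem~\ref{thm:main}.
\end{remark}

\section{Conclusions}\label{sec:concl}

The genericity of regular points follows from the existence of solutions
depending holomorphically on a finite jet.  Since the statement concerns only
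a differential ideal, the ranking can be chosen to suit the convergence
proof, and no completion of the given system is required.

Theorem~\ref{thm:main}, like the theorem it reproves, does not determine the
set of all regular points.  In particular, it does not answer the question in
\cite[Rem.~4.4]{lrss} whether a smooth point at which the Vessiot and symbol
spaces have their generic dimensions can fail to be regular.

\end{document}
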